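\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\sepgon}{sepgon}
\DeclareMathOperator{\gon}{gon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{The gonality and the separating gonality of a separating real curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A separating real curve of genus $g$ with $s$ real components has a
gonality $d$, as a complex curve, and a separating gonality $k$, the
least degree of a morphism to $\PP^1$ whose real fibers contain only
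real points. Gabard showed that $k\leq (g+s+1)/2$, and Coppens showed
that $k$ takes every value from $\max\{2,s\}$ up to this bound. We
determine, for all $g$ and $s$, exactly which pairs $(d,k)$ occur, and
we compute the number of moduli for each pair. The main obstruction
is a sharp real form of the Castelnuovo--Severi inequality. It implies
for instance that the separating gonality of a trigonal curve is
either $3$ or $(g+s+1)/2$.
\end{abstract}

\begin{subject}
14H51; 14H10; 14P99
\end{subject}

\begin{keywords}
real curve, gonality, separating morphism, Severi variety
\end{keywords}

\section{Introduction}

Let $X$ be a smooth, projective, geometrically irreducible real curve
of genus $g$. The connected components of $X(\R)$ will be called
\emph{ovals}. The curve is \emph{separating} if $X(\R)$ disconnects
$X(\C)$. If such a curve has $s$ ovals, we say that it has \emph{type}
$(g,s)$. The possible types are given by $1\leq s\leq g+1$ and
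$s\equiv g+1\pmod 2$.

A real morphism $f:X\to\PP^1$ is \emph{separating} if
$f^{-1}(\PP^1(\R))=X(\R)$. By Ahlfors \cite{Ah} every separating curve
has such a morphism, and the least possible degree is the
\emph{separating gonality} $\sepgon(X)$. It is at least $s$, and Gabard
\cite{Ga1} proved that it is at most $(g+s+1)/2$. The main theorem of
Coppens \cite{Co1} states that for $g\geq2$ each integer $k$ with
$\max\{2,s\}\leq k\leq(g+s+1)/2$ is the separating gonality of some
curve of type $(g,s)$. For $s=g-1$ the resulting partition of the
moduli space is studied in \cite{Co2}. Gabard \cite{Ga2} raises the
problem of finding the dimensions of the strata in general, under the
name \emph{gonality profile}. The degrees of all separating morphisms
are known for M-curves \cite{KS}, for hyperelliptic curves and for
curves of genus at most $4$ \cite{Or1,Or2}; see \cite{MO} for the
present state of this subject. Obstructions to $\sepgon(X)=s$ for
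curves on surfaces are given in \cite{Ma}.

Here we compare $\sepgon(X)$ with the gonality $\gon(X)$ of the complex
curve $X_\C$. We call a quadruple of integers $(g,s,d,k)$
\emph{admissible} if $g\geq2$, $s\equiv g+1\pmod2$ and
\[
2\leq d\leq k,\qquad 2d\leq g+3,\qquad 1\leq s\leq k,\qquad 2k\leq g+s+1 .
\]
By the Brill--Noether bound and Gabard's bound,
$(g,s,\gon(X),\sepgon(X))$ is admissible when $g\geq 2$. There is a
further restriction, which involves the number of crossings of $s$
closed curves on a torus.

\begin{definition}\label{def:delta}
For $d\geq2$ and $1\leq s\leq k$, let $\delta(d,k,s)$ be the minimum of
\begin{equation}\label{eq:cross}
\sum_{i<j}|a_ib_j-a_jb_i|+\sum_i\bigl(\gcd(a_i,b_i)-1\bigr)
\end{equation}
over all integers $a_1,\dots,a_s\geq1$ and $b_1,\dots,b_s\geq0$ with
$\sum a_i=k$, $\sum b_i\leq d-2$ and $\sum b_i\equiv d\pmod2$. Put
\[
G(d,k,s)=(d-1)(k-1)-\delta(d,k,s).
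\]
\end{definition}

If all $b_i$ vanish then \eqref{eq:cross} equals $k-s$. For odd $d$ one has
\[
\delta(d,k,s)=\min\bigl(\{s-1\}\cup\{e-s:\ e \text{ odd},\ e\mid k,\ s\leq e\leq d-2\}\bigr).
\]
Indeed, parallel vectors $(a_i,b_i)$ give $\gcd(k,\sum b_i)-s$, vectors
that are not all parallel give at least $s-1$, and
$(k-s+1,1),(1,0),\dots,(1,0)$ give $s-1$. In particular
\begin{equation}\label{eq:G}
\begin{gathered}
G(2,k,s)=s-1,\qquad G(3,k,s)=2k-s-1,\\
G(d,k,s)\geq(d-2)(k-1).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:pairs}
Let $(g,s,d,k)$ be admissible. A separating curve $X$ of type $(g,s)$
with $\gon(X)=d$ and $\sepgon(X)=k$ exists if and only if at least one
of the following conditions holds.
\begin{enumerate}
\item[(a)] $d=k$.
\item[(b)] $g\leq G(d,k,s)$.
\item[(c)] $d$ and $k$ have a common divisor $m$ with $2\leq m\leq d/3$.
\item[(d)] $d=2m$ with $m\geq2$, $m\mid k$ and $k\leq ms$.
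\end{enumerate}
In that case $X$ can be chosen to have a real morphism of degree $d$
to $\PP^1$.
\end{theorem}

We also find the size of each locus. The \emph{number of moduli} of a
set of curves of genus $g$ is the dimension of the Zariski closure of
its image in the complex moduli space $M_g$. For a semialgebraic set
in the moduli space of real curves this is its real dimension. Put
\[
\mu(g,d,k)=g-7+\min\{2d,g+2\}+\min\{2k,g+2\}.
\]

\begin{definition}\label{def:red}
An admissible quadruple is \emph{primitive} if $d<k$ and
$g\leq G(d,k,s)$. A \emph{reduction} of an admissible quadruple
$(g,s,d,k)$ is a triple $(m,g',s')$ such that $m\geq1$ divides $d$ and
$k$, the quadruple $(g',s',d/m,k/m)$ is primitive, $s'\leq s\leq ms'$,
and $g'=g$ in case $m=1$. Its \emph{weight} is
\[
2g-2-m(2g'-2)+\mu(g',d/m,k/m).
\]
\end{definition}

\begin{theorem}\label{thm:moduli}
Let $(g,s)$ be a type with $g\geq2$ and let
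$\max\{2,s\}\leq k\leq(g+s+1)/2$.
\begin{enumerate}
\item The curves of type $(g,s)$ with separating gonality $k$ have
$\min\{2g+2k-5,3g-3\}$ moduli. If $2k\leq g+3$, the same holds for
those among them that have gonality $k$.
\item Let $(g,s,d,k)$ be admissible with $d<k$. Curves of type $(g,s)$
with gonality $d$ and separating gonality $k$ exist if and only if
$(g,s,d,k)$ has a reduction. Their number of moduli is the largest
weight of a reduction.
\end{enumerate}
\end{theorem}

The first part contains the theorem of \cite{Co1} and gives the
gonality profile. For $d=2$, Theorem \ref{thm:pairs} is the known fact
that a separating hyperelliptic curve is an M-curve or has separating
gonality $2$ (see \cite[Section 6]{GH}). For $d=3$ it shows that
\emph{a separating trigonal curve has separating gonality $3$ or
$(g+s+1)/2$}. So every such curve with at least four ovals attains
Gabard's bound. For $d\geq4$ each admissible $k\geq(g+2)/2$ occurs, and
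it does so with as many moduli as the whole $d$-gonal locus. Among
smaller values of $k$ there can be gaps. For example, the separating
gonalities of $4$-gonal curves of type $(41,4)$ are $4,6,8$ and
$16,17,\dots,23$. The value $15$ is allowed by the classical
Castelnuovo--Severi inequality, but $G(4,15,4)=37$.

For the proof we map $X$ to $\PP^1\times\PP^1$ by a separating morphism
and a second morphism. The ovals are forced to cross on the real
torus, which gives (b) when the map is birational onto its image.
Conversely we build such curves by smoothing non-real nodes on unions
of rational curves. For $g\geq2k-2$ we exclude separating morphisms of
smaller degree by a dimension count in the style of Arbarello and
Cornalba \cite{AC}; a count of this kind is used for $s=1$ in
\cite{Co1}. For $g<2k-2$ we use the idea of Coppens \cite{Co1} of
attaching a real line at two conjugate points. We do this inside
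$\PP^1\times\PP^1$, so that the second morphism is preserved. The
remaining curves are coverings of the curves obtained in this way.

\section{Notations and preliminaries}

A separating morphism is unramified at real points, because near a real
ramification point some non-real points have real images. Hence it
restricts to a covering of $\PP^1(\R)$ on each oval. We often use that
a non-empty open subset of the real locus of a smooth, geometrically
irreducible real variety is Zariski dense in the complex variety.

Let $Q=\PP^1\times\PP^1$, with affine coordinates $(x,y)$. A curve on
$Q$ has \emph{bidegree} $(d,k)$ if its equation has degree $d$ in $x$
and degree $k$ in $y$. The lines $x=c$ are \emph{vertical} and the lines
$y=c$ are \emph{horizontal}. On the normalization $X$ of an integral
curve of bidegree $(d,k)$ the coordinates $x$ and $y$ define morphisms
$f$ and $h$, of degrees $k$ and $d$. Two morphisms from a curve $X$ to
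$\PP^1$ form a \emph{birational pair} if they generate the function
field $\C(X)$. For $d,k\geq1$ and $0\leq g\leq(d-1)(k-1)$, let
$V(d,k,g)$ be the Severi variety of integral nodal curves of bidegree
$(d,k)$ and geometric genus $g$. We need the following known facts.

\begin{enumerate}
\item[(F1)] (Severi, Brusotti) The nodes of a reduced nodal curve
$C\subset Q$ can be smoothed independently in $|C|$. If $C$ is real, any
conjugation invariant set of nodes can be smoothed by an arbitrarily
small real deformation in which the other nodes persist. (The nodes
impose independent conditions on $|C|$, because $K\otimes\OO(2,2)$ has
no $H^1$ on the normalization.)
\item[(F2)] $V(d,k,g)$ is non-empty, smooth and irreducible, of
dimension $2d+2k+g-1$ \cite{Ty}; see also \cite{Sh}. Its tangent space
is $H^0(N)$, where $N$ is the normal bundle of $X\to Q$, of degree
$2g-2+2d+2k$. The family of all integral curves of bidegree $(d,k)$ and
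geometric genus $g$ has the same dimension (see \cite{Va,Ty}).
\item[(F3)] (Castelnuovo--Severi) If $\pi:X\to Y$ has degree $m$,
$u:X\to\PP^1$ has degree $l$ and $\C(X)=\C(Y)(u)$, then
$g(X)\leq m\,g(Y)+(m-1)(l-1)$ \cite[VIII, Exercise C-1]{ACGH}.
\item[(F4)] (de Franchis--Severi) Up to isomorphism, a curve has
finitely many morphisms onto curves of genus at least $2$.
\end{enumerate}

Let $g\geq2$. Counting branch points shows that curves with a morphism
of degree $d$ to $\PP^1$ have at most $2g+2d-5$ moduli. By (F2), curves
with a birational pair of degrees $k$ and $d$ have at most $g+2d+2k-7$
moduli. Combining these bounds with $\dim M_g=3g-3$, we see that
\begin{equation}\label{eq:upper}
\text{curves with such a pair have at most $\mu(g,d,k)$ moduli.}
\end{equation}

The first lemma concerns complex curves only.

\begin{lemma}\label{lem:general}
Let $2\leq g\leq(d-1)(k-1)$. The normalizations of the members of
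$V=V(d,k,g)$ have $\mu(g,d,k)$ moduli. On the normalization $X$ of a
general member, every morphism $u:X\to\PP^1$ of degree
$l<\min\{k,(g+2)/2\}$ factors through $h$.
\end{lemma}

\begin{proof}
We first show that for a general member
\begin{equation}\label{eq:h0}
h^0(f^*\OO(2))=\max\{3,2k-g+1\}.
\end{equation}
The left side is clearly not smaller than the right side. Let $Z$ be
the set of nodes and let $\nu:X\to Q$ be the natural map. Adjunction
gives an exact sequence
\[
0\to\OO_Q(-4,-2)\to\mathcal I_Z(d-4,k-2)\to\nu_*(K_X\otimes f^*\OO(-2))\to0,
\]
whose first term has no $H^0$ and no $H^1$. By Riemann--Roch,
semicontinuity and (F2), it is enough to find one member with
\begin{equation}\label{eq:Z}
h^0(\mathcal I_Z(d-4,k-2))\leq\max\{0,g-2k+2\}.
\end{equation}
This is trivial for $d\leq3$. For $d\geq4$ take a grid of $d$ vertical and
$k$ horizontal lines. Let $Z_1\subset Z_2$ be the sets of points where
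the first $k-1$ horizontal lines meet the first $d-3$, respectively
$d-1$, vertical lines. Evaluation on $Z_1$ is an isomorphism from
$H^0(\OO_Q(d-4,k-2))$ to $\C^{Z_1}$. Choose $Z\subset Z_2$ with
$(d-1)(k-1)-g$ elements, either contained in $Z_1$ or containing it. Then
\eqref{eq:Z} holds. Smoothing the nodes outside $Z$ gives an irreducible
curve, which lies in $V$ and still satisfies \eqref{eq:Z}. This proves
\eqref{eq:h0}. By symmetry $h^0(h^*\OO(2))=\max\{3,2d-g+1\}$.

These two numbers are the dimensions of the tangent spaces of
$\operatorname{Hom}(X,\PP^1)$ at $f$ and $h$. So their sum bounds the
dimension of the general fiber of $V\to M_g$. Subtracting it from
$\dim V$ gives $\mu(g,d,k)$. Together with \eqref{eq:upper} this proves
the first assertion.

Next we show that $\C(X)/\C(h)$ has no proper intermediate field for a
general member. If it had one, some fiber of $h$ would carry a
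ramification divisor $E$ with $2\leq\deg E<d$. Using the action of
$\mathrm{PGL}_2$ on $y$, we find a smooth locally closed $W\subset V$ of
codimension at most $1$ along which this happens over $y=0$, with
constant ramification indices. Near each point of that fiber we can
write $y=z^e$ throughout the family over $W$, with $z$ a local coordinate
on the curves. There the section of $N$ given by a tangent vector of $W$
is a multiple of the class of $\partial/\partial x$, which vanishes to
order $e-1$. So the tangent space of $W$ lies in $H^0(N(-E))$. But
$N(-E)$ is non-special, so this subspace has codimension $\deg E\geq2$,
a contradiction.

Hence, if $u$ does not factor through $h$, then $(u,h)$ is a birational
pair. By (F2) and the action of $\mathrm{PGL}_2$ on $u$, the pairs $(X,h)$
admitting such a $u$ form a family of dimension at most $2d+g-4+2l$. By
\eqref{eq:h0}, the pairs $(X,h)$ coming from $V$ form an irreducible
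family of dimension at least $2d+g-4+\min\{2k,g+2\}$. This is larger,
and the second assertion follows.
\end{proof}

We call a real, reduced, nodal curve $C\subset Q$ \emph{hyperbolic} if each
of its complex components is either a non-real vertical line or a real
curve on whose normalization $x$ is a separating morphism. Every point
of $C$ with real $x$-coordinate is then real, and both branches at a real
node are real.

\begin{lemma}\label{lem:deform}
Let $C_0$ be hyperbolic and let $Y_1,\dots,Y_r$ be the normalizations of
its real components. Let $\Sigma$ be a conjugation invariant set of
non-real nodes, possibly empty. Let $C$ be a geometrically integral real
curve obtained from $C_0$ by smoothing exactly the nodes in $\Sigma$, and
let $X$ be its normalization. If $C$ is close enough to $C_0$, then:
\begin{enumerate}
\item $C$ is hyperbolic, and $X(\R)$ is diffeomorphic to the disjoint
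union of the $Y_j(\R)$.
\item If $C_0$ contains a vertical line, or if $y$ is non-constant and not
separating on some $Y_j$, then $h$ is not separating on $X$.
\item $\sepgon(X)\geq\sum_j\sepgon(Y_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalizing the persisting nodes, we obtain a real family of curves
whose special fiber $X_0$ has only the nodes $\Sigma$. Near each smooth
point of $X_0$ the family is a product. The inverse image of $\PP^1(\R)$
under $x$ in $X_0$ is the disjoint union of the $Y_j(\R)$, and $x$ is a
local coordinate along it. By compactness, the corresponding inverse
image in $X$ is covered by conjugation invariant charts on which $x$ is
injective. So it consists of real points, and (1) follows.

In case (2), $X_0$ has a smooth non-real point at which $y$ is real and
near which $y$ is not constant. Then $X$ has a nearby point with the same
value of $y$.

For (3), let $X_n\to X_0$ be a sequence of such curves with separating
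morphisms $u_n$ of a fixed degree $l$. We may assume that the total degree
$l_j$ of $u_n$ on the ovals near $Y_j(\R)$ does not depend on $n$. As
$\sum l_j=l$, it is enough to show that $\sepgon(Y_j)\leq l_j$.

Fix $j$ and a non-real point $q\in Y_j$ that is smooth on $X_0$. Choose
$q_n\in X_n$ tending to $q$, and compose $u_n$ with a real automorphism of
$\PP^1$ so that $u_n(q_n)=\sqrt{-1}$. After passing to a subsequence,
the fibers of $u_n$ over $0,1,\infty$ converge to finite sets of real
points. Remove these points and the points over $\Sigma$ from $Y_j$, and
call the result $Y^\circ$. By Montel's theorem a subsequence of the $u_n$
converges, locally uniformly in the product charts, to a holomorphic map
$u:Y^\circ\to\PP^1$ commuting with conjugation. It is not constant,
since $u(q)=\sqrt{-1}$ and $u(\bar q)=-\sqrt{-1}$. By Hurwitz's theorem
it takes each value at most $l$ times, so by Picard's theorem it extends
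to a morphism on $Y_j$.

If $u$ had a real value at a non-real point, it would have one at a
non-real point of $Y^\circ$, because $u$ is open. By Hurwitz's theorem
$u_n$ would not be separating for large $n$. So $u$ is separating.
Finally, each point of a general real fiber of $u$ is a limit of points
of the corresponding fibers of $u_n$. Those points are real and lie on
the ovals near $Y_j(\R)$. Hence $\deg u\leq l_j$.
\end{proof}

\begin{lemma}\label{lem:construct}
Let $d\geq2$, $1\leq s\leq k$ and $G=G(d,k,s)$. Then $G\equiv s-1\pmod2$.
For each $g\equiv s-1\pmod 2$ with $s-1\leq g\leq G$ there is a hyperbolic
curve in $V(d,k,g)$ whose normalization has $s$ ovals and on which $h$ is
not separating.
\end{lemma}

\begin{proof}
Choose vectors $v_i=(a_i,b_i)$ realizing $\delta=\delta(d,k,s)$. If all
$b_i$ vanish, we may take $v_2=\dots=v_s=(1,0)$; put $I=\{1\}$ in this
case. Otherwise put $I=\{i:b_i>0\}$. Then again $v_i=(1,0)$ for
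$i\notin I$. To see this, suppose that $b_i=0$ and $a_i\geq2$, and let
$v_j$ have the least positive slope. Replace $a_i$ by $a_i-1$ and $a_j$ by
$a_j+1$. For each $l\neq i,j$ the sum $|\det(v_i,v_l)|+|\det(v_j,v_l)|$
is unchanged. The term $|\det(v_i,v_j)|$ drops by $b_j$, the term
$\gcd(a_i,b_i)$ drops by $1$, and $\gcd(a_j,b_j)$ grows by less than
$b_j$. This contradicts minimality.

In this proof we use coordinates on $\PP^1$ in which conjugation is
$z\mapsto1/\bar z$, so that the real locus is the unit circle. Choose
general $c_i$ with $|c_i|=1$, and then a small $\varepsilon>0$. Define real
maps $\varphi_i:\PP^1\to Q$ by
\[
\varphi_i(z)=\Bigl(z^{a_i},\;c_iz^{b_i}\,\frac{1+\varepsilon/z}{1+\varepsilon z}\Bigr)
\quad(i\in I),\qquad
\varphi_i(z)=(z,c_i)\quad(i\notin I).
\]
The degrees of the second coordinates add up to $d_0=\sum b_i$ if this
sum is positive, and to $d_0=2$ otherwise. So $r=(d-d_0)/2$ is a
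non-negative integer.

We count the unordered pairs of distinct real parameter points with the
same image. For $i\neq j$, the maps $\varphi_i$ and $\varphi_j$ give
$|\det(v_i,v_j)|$ pairs, all transverse, because this is so for
$\varepsilon=0$. A pair for a single map $\varphi_i$, $i\in I$, has the form
$z,\zeta z$ with $\zeta\neq1$ and $\zeta^{a_i}=1$. As $\varepsilon$ is
small, the remaining conditions are $\zeta^{b_i}=1$ and
$\arg(1+\varepsilon z)=\arg(1+\varepsilon\zeta z)$. With $\theta=\arg z$
and $\alpha=\arg\zeta$, the last one reads
\[
\cos(\theta+\alpha/2)=-\varepsilon\cos(\alpha/2).
\]
It has two simple solutions for each $\zeta$. This gives
$\gcd(a_i,b_i)-1$ unordered pairs, again transverse. The total is
$\delta$.

Now replace the $\varphi_i$ by general nearby real maps of the same
degrees. The count is unchanged, and the first coordinates remain
separating. By Zariski density, (F2) in genus $0$ and the transitivity of
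$\mathrm{PGL}_2\times\mathrm{PGL}_2$ on $Q$, the maps are birational onto
their images $\Gamma_i$, and the union of the $\Gamma_i$ is nodal. Add $r$
general pairs of conjugate vertical lines. We obtain a hyperbolic curve
$C_0$ of bidegree $(d,k)$ with $s+2r$ rational components. It has
$(d-1)(k-1)+s+2r-1$ nodes, of which $\delta$ are real. The other
$G+s+2r-1$ nodes come in conjugate pairs, which proves the congruence.

Consider the graph whose vertices are the $\Gamma_i$ and the $r$ vertical
lines with $|x|<1$, and whose edges are the nodes with $|x|<1$. It is
connected. For $r>0$ this is clear. If $r=0$, then $d=2$ and all $b_i$
vanish, and each of the lines $\Gamma_2,\dots,\Gamma_s$ meets $\Gamma_1$ in
two conjugate non-real points. A spanning tree uses $s+r-1$ edges and
leaves $(G-s+1)/2$ edges. Using (F1), smooth the nodes of a spanning tree,
$(g-s+1)/2$ further nodes with $|x|<1$, and the conjugates of all of
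these. The result is integral of geometric genus $g$. Parts (1) and (2)
of Lemma \ref{lem:deform} finish the proof. For $r=0$, part (2) applies
because $y$ is non-constant on $\Gamma_1$ and has topological degree $0$
on its real circle.
\end{proof}

The last lemma of this section is an instance of Riemann's existence
theorem. Real coverings of $\PP^1$ with prescribed topology are
constructed in \cite{CH}.

\begin{lemma}\label{lem:cover}
Let $Y$ be a separating curve of type $(g',s')$ and let $Y^+$ be a component
of $Y(\C)\setminus Y(\R)$. Let $m\geq2$ and let $(g,s)$ be a type with
$s'\leq s\leq ms'$. Put $n=g-1-m(g'-1)$ and assume that
\begin{equation}\label{eq:n}
n\geq ms'-s+2(m-1).
\end{equation}
For any $n$ distinct points of $Y^+$ there are a separating curve $X$ of
type $(g,s)$ and a real morphism $\pi:X\to Y$ of degree $m$ with
$\pi^{-1}(Y(\R))=X(\R)$, which has monodromy group $S_m$ and is simply
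branched over exactly these points and their conjugates.
\end{lemma}

\begin{proof}
We prescribe the monodromy on standard generators of the fundamental
group of $Y^+$ minus the $n$ points. Send the handles to the identity, and
the $s'$ boundary loops to permutations having $s$ cycles in total. The
product of these permutations is a product of $ms'-s$ transpositions,
and we cancel it using the first $ms'-s$ points. The number of remaining
points is even, because $g+s$ and $g'+s'$ are odd, and it is at least
$2(m-1)$. Send them in consecutive pairs to equal transpositions, using
each of $(1\,2),\dots,(m-1\ m)$. This defines a connected bordered
surface with $s$ boundary circles, covering the closure of $Y^+$. Let $X$
be its double. It has genus $g$ by the Riemann--Hurwitz formula.
\end{proof}

\section{Proof of the theorems}

We begin with the restrictions on $d$ and $k$. The following lemma is
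the real Castelnuovo--Severi inequality. It is sharp by Lemma
\ref{lem:construct}.

\begin{lemma}\label{lem:CS}
Let $X$ be a separating curve of type $(g,s)$. Let $f$ be a separating
morphism of degree $k$ and let $h:X_\C\to\PP^1_\C$ have degree $d\geq2$.
Assume that $(f,h)$ is a birational pair, and that no composition of $h$
with an automorphism of $\PP^1_\C$ is a real separating morphism. Then
$g\leq G(d,k,s)$.
\end{lemma}

\begin{proof}
Let $C\subset Q$ be the image of $(f,h)$. The delta invariants of its
singular points add up to $\Delta=(d-1)(k-1)-g$. Let $\bar h$ be the
morphism $P\mapsto\overline{h(\bar P)}$.

Assume first that $\C(h)=\C(\bar h)$. Then conjugation descends to the
target of $h$ and has fixed points there, so we may assume that $h$ is
real. Orient the ovals by $f$, and let $a_i\geq1$ and $b_i\in\Z$ be the
degrees of $f$ and $h$ on the $i$-th oval. As $h$ is not separating, it has
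an unramified real fiber with at most $d-2$ real points. Hence
$\sum|b_i|\leq d-2$ and $\sum|b_i|\equiv d\pmod2$.

A singular point with $r$ branches has delta invariant at least
$\binom r2$. So $\Delta$ is at least the number of unordered pairs of
distinct points of $X(\R)$ with the same image in the torus $Q(\R)$. The
images of the ovals are locally graphs over $x$, so each pair has local
topological intersection number $0$ or $\pm1$. Two different ovals
therefore give at least
$|a_ib_j-a_jb_i|\geq\bigl|a_i|b_j|-a_j|b_i|\bigr|$ pairs.

For a single oval, identify $\PP^1(\R)$ with $\R/\Z$ and parametrize the
oval by $t\in\R/\Z$ so that $f=a_it$. Then $h=b_it+\beta(t)$ with $\beta$
real valued, continuous and periodic. Let $e=\gcd(a_i,b_i)$. For
$0<j<e$ the function $\beta(t+j/e)-\beta(t)$ has mean zero, so it has at
least two zeros on $\R/\Z$. At each of them $t$ and $t+j/e$ have the same
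image. This gives at least $2(e-1)$ ordered pairs, hence at least $e-1$
unordered ones. Altogether $\Delta\geq\delta(d,k,s)$, as required.

Now assume that $\C(h)\neq\C(\bar h)$. We claim that $\Delta\geq k-2$.
Suppose not. The adjoint ideal of $C$ has colength $\Delta$ in $\OO_Q$, so
some non-zero section $q(y)$ of $\OO_Q(0,k-3)$ lies in it. Let $F=0$ be
the equation of $C$ and let $\omega$ be the form $q(y)\,dx/F_y$ on $X$. By
adjunction, $R(f,h)\,\omega$ is holomorphic for each polynomial $R$ of
degree at most $d-2$ in $x$ and at most $1$ in $y$.

Let $P_1,\dots,P_d$ be the fiber of $\bar h$ over a general $c\in\C$. At
these points $f$ and $h$ are finite and $\omega$ does not vanish. The values
$f(P_i)$ are distinct, since $(f,\bar h)$ is also a birational pair. The
values $h(P_i)$ are not all equal, since $h\notin\C(\bar h)$; say
$h(P_1)\neq h(P_2)$. Then
\[
\frac{\bigl(h-h(P_2)\bigr)\prod_{i\geq3}\bigl(f-f(P_i)\bigr)}{\bar h-c}\;\omega
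\]
has a simple pole at $P_1$ and no other pole. This contradicts the residue
theorem and proves the claim. By \eqref{eq:G} we obtain
$g\leq(d-2)(k-1)+1\leq G(d,k,s)+1$. Both $g$ and $G(d,k,s)$ have the parity
of $s-1$, by Lemma \ref{lem:construct}. Hence $g\leq G(d,k,s)$.
\end{proof}

Let $X$ be of type $(g,s)$ with $g\geq 2$ and $\gon(X)=d<k=\sepgon(X)$. We
associate a reduction to it. Choose a separating morphism $f$ of degree
$k$ and a complex morphism $h$ of degree $d$. Let $\pi:X_\C\to Y$ be the
covering, of degree $m$, given by the subfield $\C(f,h)$. Write
$f=f'\circ\pi$ and $h=h'\circ\pi$, and put $k'=k/m$ and $d'=d/m$.

Each irreducible component of the fiber product $X\times_{\PP^1}X$, taken
with respect to $f$, has infinitely many points over $\PP^1(\R)$. These
points are real, so each component is conjugation invariant. As
$X\times_YX$ is a union of such components, conjugation descends to $Y$,
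and $\pi$ and $f'$ become real. If $f'(P)$ is real, then $\pi^{-1}(P)$
consists of real points, and so $P$ is real. Thus $f'$ is separating and
$\pi^{-1}(Y(\R))=X(\R)$. In particular the type $(g',s')$ of $Y$ satisfies
$s'\leq s\leq ms'$. Composing morphisms on $Y$ with $\pi$, we also see that
$\gon(Y)=d'$ and $\sepgon(Y)=k'$.

Since $d'<k'$, the curve $Y$ is not $\PP^1$. So $d'\geq2$ and $k'\geq3$, and
Gabard's bound gives $g'\geq2$. Hence $(g',s',d',k')$ is admissible, and
it is primitive by Lemma \ref{lem:CS}. Therefore $(m,g',s')$ is a
reduction. By \eqref{eq:upper} the curves $Y$ have at most $\mu(g',d',k')$
moduli. Up to finitely many choices, $X_\C$ is determined by $Y$ and at
most $2g-2-m(2g'-2)$ branch points. There are finitely many reductions,
so this proves the necessity and the upper bound in Theorem
\ref{thm:moduli}(2).

Next we check that an admissible quadruple with $d<k$ has a reduction
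if and only if (b), (c) or (d) holds. Condition (b) says that
$(1,g,s)$ is a reduction. A reduction with $m\geq2$ and $d'\geq3$ gives (c).
One with $m\geq2$ and $d'=2$ has $g'\leq s'-1$ by \eqref{eq:G}, hence
$k'\leq s'\leq s$, which gives (d). Conversely, under (d) the triple
$(m,k'-1,k')$ is a reduction. Under (c), put $s'=\min\{s,k'\}$ and let $g'$
be the least integer with
\[
g'\equiv s'+1\pmod2,\qquad g'\geq2k'-s'-1,\qquad g'\geq2d'-3 .
\]
Then $g'\leq2k'-2$, and $g'=2k'-s'-1$ if $d'=3$. By \eqref{eq:G},
$(m,g',s')$ is a reduction. So Theorem \ref{thm:pairs} follows from
Theorem \ref{thm:moduli}, together with the fact that all curves
constructed below have a real morphism of degree $d$.

We turn to existence. In the next lemma $d$ is allowed to exceed $k$.

\begin{lemma}\label{lem:exact}
Let $d\geq2$, $1\leq s\leq k$, $g\equiv s-1\pmod2$ and
$2k-s-1\leq g\leq G(d,k,s)$. There is a non-empty open subset of
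$V(d,k,g)(\R)$ consisting of hyperbolic curves whose normalization $X$ has
type $(g,s)$ and satisfies $\sepgon(X)=k$, and on which $h$ is not
separating.
\end{lemma}

\begin{proof}
For a hyperbolic curve the morphism $f$ shows that $\sepgon(X)\leq k$. So
all the properties are open by Lemma \ref{lem:deform} with
$\Sigma=\emptyset$, and it is enough to find one curve. We fix $d$ and use
induction on $k$. For $k=1$ we have $g=0$, and Lemma \ref{lem:construct}
suffices. Let $k\geq2$.

Suppose that $g\geq2k-2$. Take a curve from Lemma \ref{lem:construct}. After
a small move in $V(d,k,g)(\R)$ it is general in the sense of Lemma
\ref{lem:general}. A real morphism of degree less than $k$ is then a real
rational function of $h$. Since $h$ takes a real value at some non-real
point, so does this morphism. Hence $\sepgon(X)=k$.

Suppose that $g\leq2k-3$. Then $s\geq2$, and $(g-1,s-1,k-1)$ satisfies the
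hypotheses of the lemma. Only the bound $g-1\leq G(d,k-1,s-1)$ needs
checking, and it follows from \eqref{eq:G}: for $d\leq3$ one has
$G(d,k-1,s-1)=G(d,k,s)-1$, and for $d\geq4$ one has
$g-1\leq2(k-2)\leq G(d,k-1,s-1)$. Let $C'\in V(d,k-1,g-1)$ be given by
induction. As $h$ is not separating on it, some real horizontal line $L$
meets $C'$ transversally in smooth points, two of which are non-real and
conjugate. The curve $C'\cup L$ is hyperbolic. Smoothing exactly these two
nodes gives a real member of $V(d,k,g)$. By Lemma \ref{lem:deform} it is
hyperbolic, its normalization $X$ has $s$ ovals, $h$ is not separating, and
$\sepgon(X)\geq(k-1)+1$.
\end{proof}

We now prove Theorem \ref{thm:moduli}(1). The upper bound was noted in
Section 2. Apply Lemma \ref{lem:exact} with $d=g+2$, which is allowed by
\eqref{eq:G}. The open set obtained is Zariski dense in $V(g+2,k,g)$. By
Lemma \ref{lem:general} it has
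$\mu(g,g+2,k)=\min\{2g+2k-5,3g-3\}$ moduli. If $2k\leq g+3$, then on a
general member a morphism of degree $l<k$ would factor through $h$. This is
impossible because $\deg h>l$, so the gonality is $k$.

The same argument treats a primitive quadruple $(g,s,d,k)$. Lemma
\ref{lem:exact} gives a Zariski dense subset of $V(d,k,g)$ of curves of type
$(g,s)$ and separating gonality $k$. Each $l<d$ satisfies
$l<\min\{k,(g+2)/2\}$, so its general members have gonality $d$ by Lemma
\ref{lem:general}. We have shown:
\begin{enumerate}
\item[$(*)$] For a primitive quadruple $(g,s,d,k)$ there is a set of curves of
type $(g,s)$, with $\mu(g,d,k)$ moduli, that have gonality $d$, separating
gonality $k$ and a real morphism of degree $d$ to $\PP^1$.
\end{enumerate}

To finish the proof of Theorem \ref{thm:moduli}(2), let $(g,s,d,k)$ have a
reduction and let $w$ be the largest weight. We must construct curves with
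these invariants and $w$ moduli. If $(1,g,s)$ is a reduction of weight $w$,
this is $(*)$. From now on we assume that it is not. Choose a reduction
$(m,g',s')$ of weight $w$ with $s'$ as small as possible, and put $d'=d/m$
and $k'=k/m$. Then $m\geq2$ and $d\geq4$.

From $\mu(g',d',k')\leq\min\{2g'+2d'-5,3g'-3\}$ we get
$w\leq\min\{2g+2d-5,3g-3\}$. If we had $g\leq2k-2$, then $(1,g,s)$ would be a
reduction by \eqref{eq:G}, with weight equal to this last minimum. So
$g\geq2k-1$, and $\mu(g,d,k)=g+2d+2k-7$. According as $(1,g,s)$ is or is not
a reduction, we conclude that
\begin{equation}\label{eq:cases}
w>g+2d+2k-7\qquad\text{or}\qquad g>(d-2)(k-1).
\end{equation}

We verify \eqref{eq:n} for $n=g-1-m(g'-1)$. If $g'=2k'-s'-1$, it is
equivalent to $2k\leq g+s+1$. Otherwise $g'\geq2k'-s'+1$, and then $d'\geq4$
by \eqref{eq:G}. Moreover $g'\leq2d'-2$, for if not, $(m,g'-2,s')$ would be a
reduction of weight at least $w+4m-6>w$. It follows that $s'\geq5$ and that
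$(g',s'-2,d',k')$ is primitive. By the choice of $s'$ we must have
$s>m(s'-2)$. Since $k-d\geq m$, we find
\[
n\geq(2k-2)-(2d-3m)\geq5m-2>ms'-s+2(m-1).
\]

Let $Y$ run over the curves given by $(*)$ for $(g',s',d',k')$. Let $f'$ be a
separating morphism of degree $k'$ on $Y$ and $h'$ a real morphism of degree
$d'$. Choose $n$ points of $Y^+$ such that they and their conjugates have $2n$
distinct images under $h'$, none of them a branch value of $h'$. Let
$\pi:X\to Y$ be given by Lemma \ref{lem:cover}. The allowed tuples
$(q_1,\dots,q_n,\bar q_1,\dots,\bar q_n)$ are Zariski dense in $Y^{2n}$. The
space of coverings maps with finite fibers to the space of curves $Y$ with
$2n$ points, and by (F4) it also maps with finite fibers to $M_g$. So the
curves $X$ obtained in this way have $2n+\mu(g',d',k')=w$ moduli.

Each of them has type $(g,s)$, a separating morphism $f'\circ\pi$ of degree
$k$, and a real morphism $h=h'\circ\pi$ of degree $d$. Call $X$ \emph{good} if
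every morphism $u:X_\C\to\PP^1_\C$ of degree $l<k$ factors as $u'\circ\pi$.
If such a $u$ is real and separating, then so is $u'$. Hence a good curve
satisfies
\[
\gon(X)=m\gon(Y)=d,\qquad \sepgon(X)=m\sepgon(Y)=k .
\]
It remains to show that the good curves have $w$ moduli. Let $u$ be a
morphism of degree $l<k$ that does not factor through $\pi$. We treat the two
cases of \eqref{eq:cases}.

Suppose that $g>(d-2)(k-1)$. The monodromy group of $\pi$ is $S_m$, so
$\C(X)=\C(Y)(u)$, and (F3) gives $g\leq mg'+(m-1)(k-1)$. If $d'\geq3$, we saw
that $g'\leq2k'-2$, so $g\leq(m+1)(k-1)$. If $d'=2$, then $g'\leq k'-1$, so
$g\leq m(k-1)$. In both cases $g\leq(d-2)(k-1)$, a contradiction. So all the
curves $X$ are good.

Suppose that $w>g+2d+2k-7$. By the choice of the branch points, the monodromy
group of $h$ contains a transposition of two points in one fiber of $\pi$. It
is transitive and $\pi$ has monodromy group $S_m$, so it contains all such
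transpositions. The values of $u$ divide a general fiber of $h$ into blocks of
equal size, which are permuted by the monodromy. If this size were at least
$2$, no transposition in the group could exchange points of different blocks.
Then $u$ would be constant on the fibers of $\pi$, which it is not. So $(u,h)$
is a birational pair. By \eqref{eq:upper}, the curves that are not good have
at most $g+2d+2(k-1)-7<w$ moduli. Hence the good ones have $w$ moduli.

This completes the proof of Theorems \ref{thm:pairs} and \ref{thm:moduli}.
\qed

\end{document}
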